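# Short Proofs for Race Detection with Futures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Utterback, Agrawal, Fineman and Lee showed how to detect determinacy races on the fly in a task-parallel program of work $T_1$. Their bounds are $O(T_1\alpha)$ for structured futures and $O(T_1\alpha+K^2)$ for $K$ general future operations. We give short, self-contained proofs. The structured case follows from one set identity. For the general case, we observe that the strands executed between two future operations look like a single thread to all later strands, provided they are listed in a suitable order. Vector clocks then solve the problem, without the factor $\alpha$. An appendix gives a short proof for the published general algorithm as well.

## 1. Introduction

Consider a run with work $T_1$, $m$ memory accesses, $N$ strands, and $n$ spawns and creates. Suppose it creates $f$ futures and performs $k$ gets, and put $K=f+k$. Let $\alpha$ be the inverse Ackermann function. A race detector must report a race if and only if the run has one.

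### Previous results

Without futures, races can be detected in time $O(T_1\alpha)$ by the SP-bags algorithm of Feng and Leiserson [4], and in time $O(T_1)$ by the SP-order algorithm of Bender et al. [2]. With futures, the following is known.

- Surendran and Sarkar [8] achieve $O(T_1(f+1)(K+1))$.
- Agrawal et al. [1] achieve $O(T_1+K^2)$ for series-parallel dags with $K$ extra edges. They use order maintenance, a reachability matrix on "anchor" nodes, and anchor and proxy labels that are repaired by traversing the dag.
- Utterback et al. [10] achieve $O(T_1\alpha(m,n))$ for structured futures with MultiBags, and $O(T_1\alpha(m,N)+K^2)$ for general futures with MultiBags+. The latter was designed as a simpler alternative to [1]. It uses two union-find structures and a transitive closure, and its correctness proof has eleven lemmas.
- Later parallel detectors are F-Order [12], whose work bound has an extra logarithmic factor on $T_1$, and SF-Order [11], which is restricted to structured futures.

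I know of no published simplification of the proofs in [1] and [10].

### Results

**Theorem 1 (structured futures).** In MultiBags, an earlier strand is in an S-bag if and only if it precedes the current strand. Races are detected in time $O(T_1\alpha(m,n))$.

**Theorem 2 (general futures).** There is a deterministic online data structure that decides in constant time whether one strand precedes another, for any two strands started so far. Its total update time is $O(T_1+k^2)$. Races are detected in time $O(T_1+k^2)$.

Theorem 2 implies the guarantees claimed for MultiBags+. The quadratic term counts all future operations in the abstract of [10], but only gets in its Section 5. The analysis there supports the first reading, since every create enlarges the transitive closure. Our Section 4 proves the bound under the first reading. Section 5 adds a short step that gives the stronger one.

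### What is new

The bound $O(T_1+K^2)$ is due to [1]. The contribution here is the proofs.

- Theorem 1 follows from the single identity (1) below. It replaces the canonical ordering of futures, the normal form for paths, and the analysis of "operating functions" in [10].
- Theorem 2 uses a new algorithm, consisting of one ordered list and vector clocks indexed by intervals of time. It needs no auxiliary dag or transitive closure. Its correctness rests on one lemma and the usual recurrence for vector clocks.
- The appendix proves the theorem for the MultiBags+ pseudocode itself, by viewing it as series-parallel reduction. Theorems 1 and 2 do not depend on the appendix.

Several ingredients are borrowed. The list is a form of the "Hebrew" order of Nudler and Rudolph [7], as used in [2]. Vector clocks are due to Fidge [5] and Mattern [6]. Treating paths through futures separately, and counting the syncs with future operations on both sides, follow [1, 10]. Sharing per-strand tables and merging them at few nodes is an idea of [11, 12].

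We use two general-purpose data structures, on the word RAM.

- **Union-find** [9]. A sequence of $O(m+n)$ operations on $O(n)$ elements takes time $O((m+n)\alpha(m,n))$. For $m<n$, read $\alpha(m,n)$ as $\alpha(n,n)$.
- **Order maintenance** [3]. A list can support "insert $y$ immediately after $x$" in constant amortized time and "is $x$ before $y$?" in constant worst-case time.

## 2. The model

We use the model of [10]. A *function* is the main program or a function instance started by a *spawn* or a *create*. In the last case it is a *future*. Ordinary calls are inlined. Execution is sequential and depth-first: a new function runs until it returns, and then its caller resumes. A function is *active* from its start to its return.

A *sync* collects the caller's most recently spawned uncollected child. A sync of several children is treated as a sequence of these. Every function collects all its spawned children before returning. A *get* collects a future that has already returned. As in [10], if a get would block, we analyze the run up to that point.

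The five kinds of event (spawn, create, return, sync, get) cut the run into possibly empty *strands*. We number them $1,\dots,N$ in execution order, where $N=O(T_1)$. The dag has edges

- from each strand to the next strand of the same function;
- from a strand ending in a spawn or create to the first strand of the new function;
- from the last strand of a function to the strand following each sync or get that collects it.

Edges of the third kind that come from gets are *get edges*. All other edges are *plain*. Write $u\preceq v$ if there is a path, possibly empty, from $u$ to $v$. Define

$$D(v)=\{u:u\preceq v\},\qquad D_0(v)=\{u:\text{there is a plain path from }u\text{ to }v\}.$$

Futures are *structured* if each is collected at most once, and the strand ending in its create precedes the strand ending in its get. Spawns and syncs always satisfy the analogous conditions.

### From races to reachability

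A *race* is a pair of accesses to one location, at least one of them a write, in incomparable strands. We use the standard reduction from [10]. For each location, store the last writer and the readers since that write. At a read, test that the last writer precedes the current strand. At a write, test the last writer and all stored readers, and then discard those readers.

A failed test is a race, because all edges go forward in time. If no test fails, the writes to each location form a chain, and each read lies between its neighbouring writes. Then there is no race.

Each access causes at most one test of a writer, and each read is later tested at most once. So **race detection reduces to at most $2m$ queries "is $u\preceq v$?", where $v$ is the current strand.**

### Blocks

Suppose strand $p$ ends in a spawn or create, and let $a$ be the last strand of the new function. The interval $(p,a]$ is the *first block* of $p$. For a spawn, let $b$ be the strand ending in the matching sync. Then $(a,b]$ is the *second block* of $p$, and $b+1$ is its *join*.

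An event is *inside* a block if the strands on both sides of it belong to the block. Calls and returns are well nested, as are spawns and syncs. Hence an event inside a block has its matching events inside the block too. This gives two facts.

**(B1)** The only plain edge entering a block of $p$ goes from $p$ to the block's first strand. The only plain edge leaving a block of a spawn goes from its last strand to the join. No plain edge leaves the block of a create.

**(B2)** If blocks of two different spawns overlap, then both blocks of one spawn lie within a single block of the other.

**Lemma 1 (counting).** Mark any $r$ of the creates and gets. At most $r$ spawns have a marked event inside each of their two blocks.

*Proof.* Such a spawn separates two consecutive marked events: one is inside its first block and the next is inside its second. By (B2), no other spawn separates the same pair. ∎

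## 3. Structured futures

MultiBags gives each function $F$ a bag $B_F$ and adds each strand of $F$ to it when the strand starts. When $F$ collects $G$, it pours $B_G$ into $B_F$. The bags of the active functions are the *S-bags*.

*Proof of Theorem 1.* Let $\ell_F$ be the latest strand of $F$, and let $c_F$ be the strand that spawned or created $F$. For the main function, put $D(c_F)=\emptyset$. We claim that every function not yet collected satisfies

$$D(\ell_F)=D(c_F)\cup B_F. \tag{1}$$

When a strand $v$ of $F$ starts, only the equation for $F$ needs checking. If $v$ is the first strand of $F$, both sides equal $D(c_F)\cup\{v\}$. If $v$ is a later strand with one in-neighbour, both sides gain just $v$.

Otherwise the previous strand $p$ of $F$ has just collected some $G$. This is the first time $G$ is collected, so (1) holds for $G$. Also $c_G\preceq p$. Therefore

$$D(v)=\{v\}\cup D(p)\cup D(c_G)\cup B_G=\{v\}\cup D(p)\cup B_G.$$

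Both sides of (1) gain $\{v\}\cup B_G$, which proves the claim.

Now let $F_0,\dots,F_d$ be the call stack. Then $c_{F_i}=\ell_{F_{i-1}}$ for $i\ge1$, and the current strand is $v=\ell_{F_d}$. Repeated substitution in (1) gives

$$D(v)=B_{F_0}\cup\dots\cup B_{F_d},$$

which is the union of the S-bags.

All strands of a function are always in the same bag. So we can use union-find on the $n+1$ functions, flagging the sets that are S-bags. There are $O(m+n)$ operations, and the time bound follows. ∎

**Remark.** Suppose we delete the get edges and pour no bag at a get. The same proof then shows, for arbitrary futures, that the S-bags contain exactly $D_0(v)$. Only the appendix uses this.

## 4. General futures

### 4.1 Plain paths

A *task* consists of the main function or a future, together with all functions descending from it by spawns alone. The task is *running* while that first function is active. Define

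$$A(v)=\{u\le v:\text{the task of }u\text{ is running when }v\text{ executes}\}.$$

Each strand records its task. Each task records the number of its last strand, or $\infty$ until this is known. Membership in $A(v)$ then takes two integer comparisons.

Maintain a list $H$, initially containing strand 1, by one rule:

> Insert each new strand immediately after its earliest-executed plain in-neighbour.

Write $\le_H$ for the list order. Insertions do not change the relative order of existing strands.

By (B1), each strand in a block of $p$ is inserted immediately after $p$ or after another strand of that block. By induction:

**(H)** In $H$, a block of $p$ lies after $p$, and before every strand that is older than the block and lies after $p$.

**Lemma 2.** $D_0(v)=\{u\in A(v):u\le_H v\}$.

*Proof.* Call the right side $E(v)$. We use induction on $v$, the case $v=1$ being trivial.

Let $x$ be the earliest plain in-neighbour of $v$. The same tasks are running at $x$ and at $v$, except possibly for one that starts at $v$. Since $v$ is inserted immediately after $x$,

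$$E(v)\cap[1,x]=E(x)=D_0(x).$$

It remains to examine the strands executed strictly between $x$ and $v$.

*Case 1: $v$ is not a join.* Then $x$ is its only plain in-neighbour. The strands in between, if there are any, form the first block of $x$. By (H) they lie after $x$ when $v$ is inserted, so they lie after $v$. Hence $E(v)=D_0(x)\cup\{v\}=D_0(v)$.

*Case 2: $v$ is the join of $p$, with blocks $(p,a]$ and $(a,b]$.* Then $x=a$, and the strands in between form the second block. By (H), $a$ lies after $p$. By (H) again, the second block lies before $a$, and so before $v$.

Let $W$ be the set of strands of the second block that belong to the task of $v$. The block's other strands belong to tasks that have finished. Hence

$$E(v)=D_0(a)\cup W\cup\{v\}.$$

Every strand of $W$ has a plain path to $b$, since every spawn inside the block is synced inside it. By (B1), plain paths enter the block only from $p$ and cannot leave the block of a create. Thus $D_0(b)=D_0(p)\cup W$. Since $D_0(p)\subseteq D_0(a)$,

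$$D_0(v)=D_0(a)\cup D_0(b)\cup\{v\}=E(v).\qquad∎$$

### 4.2 Clocks

Cut the run at every create and at every return of a future. This gives at most $2f+1$ intervals, called *epochs*. Let $e(u)$ be the epoch of strand $u$.

A *clock* is an array $V$ that assigns to each epoch either a strand or the symbol $\bot$. We place $\bot$ below all strands in $H$. The clock represents the set

$$\langle V\rangle=\{u:u\le_H V[e(u)]\}.$$

Membership takes constant time. The coordinatewise maximum $V\vee V'$, taken in $H$, represents $\langle V\rangle\cup\langle V'\rangle$.

Let $s$ be the last strand of a future. Each epoch lies within one task, and $s$ ends an epoch. Therefore

$$A(s)\text{ is a union of epochs.} \tag{2}$$

Let $C_s$ be the clock with entry $s$ on these epochs and $\bot$ elsewhere. Lemma 2 says precisely that

$$\langle C_s\rangle=D_0(s).$$

We compute $C_s$ by testing one strand of each epoch for membership in $A(s)$.

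Entries for epochs that begin after a clock is built are implicitly $\bot$. Only finished epochs receive any other entry. So the set that a clock represents never changes.

### 4.3 The algorithm

Each strand $v$ holds a pointer to a clock $V_v$. All entries of $V_1$ are $\bot$. When a later strand $v$ starts, insert it into $H$ and apply the first matching rule.

| Situation | $V_v$ |
|---|---|
| $v$ has a single in-neighbour $x$ | $V_x$ |
| $v$ follows a get, with plain edge $x\to v$ and get edge $s\to v$ | $V_x\vee V_s\vee C_s$ |
| $v$ joins $(p,a]$ and $(a,b]$, with no get inside $(p,a]$ | $V_b$ |
| $v$ joins $(p,a]$ and $(a,b]$, with no get inside $(a,b]$ | $V_a$ |
| $v$ joins $(p,a]$ and $(a,b]$, with a get inside each | $V_a\vee V_b$ |

To distinguish the last three rules in constant time, store with each strand the number of gets executed before it.

**Query.** Report $u\preceq v$ if and only if $u\in D_0(v)$ or $u\in\langle V_v\rangle$. By Lemma 2, this takes constant time.

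**Correctness.** Let $X(v)$ be the set of strands having a path to $v$ that uses a get edge. Then $D(v)=D_0(v)\cup X(v)$, so it suffices to show that $\langle V_v\rangle=X(v)$.

We have $X(1)=\emptyset$. Considering the last edge of a path gives

$$X(v)=\begin{cases}X(x)&\text{if $v$ has a single in-neighbour},\\ X(x)\cup X(s)\cup D_0(s)&\text{if $v$ follows a get},\\ X(a)\cup X(b)&\text{if $v$ is a join.}\end{cases}$$

By induction, this justifies the first, second and fifth rules.

If there is no get inside $(p,a]$, then no get edge ends in that block. By (B1), $X(a)=X(p)$. Also $X(p)\subseteq X(b)$, because $p\preceq b$. So $X(v)=X(b)$, which justifies the third rule. The fourth is symmetric.

**Time.** Only the second and fifth rules build a clock; the others copy a pointer. The second rule is used $k$ times. The fifth is used at most $k$ times, by Lemma 1. Each new clock costs constant time per epoch. The total is

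$$O(N+kf)=O(T_1+K^2).$$

Together with the reduction in Section 2, this proves the general-futures result of [10], without the factor $\alpha$. It also proves Theorem 2 whenever $f=O(k)$, for example when every future is collected.

## 5. Counting only the gets

If most futures are never collected, there may be too many epochs. But we needed epochs only for property (2), and only when $s$ is the last strand of a future being collected. We now build suitable classes of strands on demand.

Define the *parent* of a strand $v>1$ to be the previous strand of its task or, if there is none, the strand that created the task. Then $A(v)=A(\mathrm{parent}(v))\cup\{v\}$. So $A(v)$ is the path from $v$ up to the root 1 of this tree. The last strand of a future is a leaf.

Replace the epochs by disjoint upward paths in the tree, called *pieces*, numbered in order of creation. Initially there are none. A strand in no piece is treated as having entry $\bot$ in every clock. We maintain two conditions:

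- piece $i$ has at most $i$ strands;
- the parent of the top strand of a piece, if it exists, is the bottom strand of another piece.

Before processing a get edge out of $s$, do the following.

1. Climb from $s$ until meeting a strand $w$ that is already in a piece, or until passing the root.
2. If $w$ exists and is not the bottom of its piece, make the part of that piece below $w$ a new piece. In every existing clock, copy the old piece's entry to the new piece.
3. Chop the uncovered path climbed in step 1 into new pieces, filling each to capacity except possibly the last. Give them entry $\bot$ in every existing clock.

These steps preserve both conditions and do not change the set represented by any clock. The leaf $s$ is now the bottom of a piece, so the second condition makes $A(s)$ a union of pieces. The algorithm and correctness proof of Section 4.3 therefore apply unchanged.

Let $q$ be the final number of pieces. Each get makes at most one piece in step 2 and at most one underfilled piece in step 3. The remaining $t$ pieces, when made, have distinct positive sizes and consist of previously uncovered strands. Hence $t(t+1)/2\le N$, and

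$$q\le 2k+\sqrt{2N}.$$

Climbing and chopping cost $O(N+k)$ in total, since each strand becomes covered only once. Each split relabels at most $q$ strands. There are at most $2k+1$ clocks, each a growable array of length at most $q$. The total time is therefore

$$O(N+kq)=O(N+k^2+k\sqrt N)=O(N+k^2).$$

This completes the proof of Theorem 2. ∎

## Appendix. The published MultiBags+ algorithm

This appendix uses only Sections 2 and 3.

### The algorithm

We restate the algorithm of [10, Section 5]. It maintains bags that ignore gets. By the remark in Section 3, these decide whether $u\in D_0(v)$ for the current strand $v$.

It also partitions the strands into sets, and we write $[x]$ for the set containing $x$. Some sets are *attached*. These are the nodes of a dag $R$, whose transitive closure is stored. Each unattached set has a pointer *attPred* to an attached set.

Let $\mathrm{pred}(x)$ be $[x]$ if that set is attached, and its attPred otherwise. If $[x]$ is unattached, Attach$(x)$ makes it attached and adds an arc to it from its attPred. Otherwise Attach$(x)$ does nothing. Initially $\{1\}$ is attached.

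- **Spawn at $p$.** Both out-neighbours of $p$ become unattached singletons with attPred equal to $\mathrm{pred}(p)$.
- **Create or get at $p$.** Call Attach$(p)$. Each out-neighbour $y$ of $p$ becomes an attached singleton, with an arc $[x]\to[y]$ for each edge $x\to y$.
- **Sync.** Let $p$ be the matching spawn and $j$ its join. Let its blocks have first strands $s_1,s_2$ and last strands $t_1,t_2$. The rule depends on how many of $[t_1],[t_2]$ are attached.
  - *Rule 0 (neither).* Merge $[t_1]$, $[t_2]$ and $\{j\}$ into $[p]$.
  - *Rule 1 (one; number the blocks so that it is $[t_1]$).* If $[p]$ is unattached, merge it into $[s_1]$. Add $j$ to $[t_1]$. Give $[t_2]$ a pointer *attSucc* to $[j]$. We then call $[t_2]$ *retired*.
  - *Rule 2 (both).* Call Attach$(p)$ and make $\{j\}$ attached. Add arcs $[p]\to[s_i]$ and $[t_i]\to[j]$ for $i=1,2$.

Query$(u,v)$ answers yes if $u\in D_0(v)$. Otherwise it takes $U=[u]$ if $[u]$ is attached, or its attSucc if $[u]$ is retired, and reports whether $U$ reaches $\mathrm{pred}(v)$ in $R$. If $[u]$ is neither attached nor retired, it answers no.

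**Theorem 3.** For the current strand $v$ and any earlier strand $u$, Query$(u,v)$ answers yes if and only if $u\preceq v$. MultiBags+ runs in time $O(T_1\alpha(m,N)+K^2)$.

### Two lemmas

Call a block of a spawn *clean* if no create or get is inside it.

**Lemma 3.** When its last strand starts, a clean block is exactly one unattached set. In any other block, the first and last strands are by then in attached sets.

*Proof.* Use induction on the block's length. Walk from its first strand to its last within their function. At each step, pass over one create, one get, or one spawn together with its matching sync.

No rule touches a finished clean block before its sync. So, by induction, a step over a spawn with two clean blocks uses Rule 0, which merges everything it passes into the set where it started. Every other step leaves both its ends attached. For Rule 1, this uses that $[s_1]$ is attached by induction.

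A clean block starts as an unattached singleton and has only steps of the first kind. In any other block, either the first strand starts a future and is attached, or some step is of the second kind. The two ends of each step are in one set or are both attached, so the whole walk is attached. ∎

In particular, every retired set is a clean block, and no later rule touches it.

Take the dag built so far, including both out-neighbours of each spawn and create. Delete the retired sets and contract each remaining set to a node. Call the result $Q$.

**Lemma 4.** After every event, the following hold.

- **(a)** Deleting the retired sets does not change reachability among the other strands.
- **(b)** Each node of $Q$ has an *entry* strand and an *exit* strand, and every member lies on a plain path from the entry to the exit. Edges between different nodes go from exits to entries.
- **(c)** Each unattached node has exactly one incoming edge, which is plain. Following such edges backward, the first attached node met is its attPred.
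- **(d)** $R$ and $Q$ give the same reachability among attached sets.

*Proof.* All four hold initially. At an event, first regard the new strands as singletons. Each new edge starts at a strand that previously had no plain out-edge, which by (b) is an exit. So adding the new strands preserves (a) and (b).

*Spawn.* This adds two unattached leaves with the correct attPred.

*Create, get or Rule 2.* All out-neighbours of $[p]$ are attached, by the rule or by Lemma 3, so attaching $[p]$ preserves (c). If $[p]$ was unattached, the attached sets reaching it are exactly those reaching its attPred, and $R$ receives that arc. Also, $R$ receives an arc for every edge out of $[p]$ and every edge into a new singleton. All ends of these arcs are attached, again by Lemma 3. This preserves (d).

*Rule 0.* The nodes $[p],[t_1],[t_2],\{j\}$ form a diamond whose only other edges enter $[p]$. Contracting it gives a node with the entry of $[p]$ and exit $j$. This preserves all four statements.

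*Rule 1.* The only edges between the clean block and the rest of the dag are $p\to s_2$ and $t_2\to j$. Paths through it can be rerouted through the other block, so deleting it preserves (a).

The rule then contracts $t_1\to j$ and, if $[p]$ is unattached, $p\to s_1$. Each of these is the only edge out of its tail node and the only edge into its head node. So the merged node satisfies (b), with the tail's entry and the head's exit. Exactly one end is attached, so reachability among attached sets is unchanged and (d) holds. Finally, (c) holds because no remaining unattached node has its incoming edge from $p$ or $j$. ∎

### Proof of Theorem 3

If $u\in D_0(v)$, the answer is correct, so suppose $u\notin D_0(v)$. The current strand $v$ has no out-edge and is thus an exit. By (b) and (c), all of $[v]$ and $\mathrm{pred}(v)$ lies in $D_0(v)$, so $u$ is in neither set.

*Suppose $[u]$ is attached.* By (a) and (b), $u\preceq v$ if and only if $[u]$ reaches $[v]$ in $Q$. By (c), this is equivalent to $[u]$ reaching $\mathrm{pred}(v)$. By (d), that can be tested in $R$.

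*Suppose $[u]$ is retired, with join $j$.* Then $u\in D_0(j)$, and every path leaving $[u]$ passes through $j$. So $u\preceq v$ if and only if $j\preceq v$. Moreover $j\notin D_0(v)$. Apply the previous case to $j$, whose set is the attSucc of $[u]$.

*Suppose $[u]$ is neither.* We must show that $u\not\preceq v$. If $u\preceq v$, then by (a) and (b) the exit $x$ of $[u]$ has an out-edge. A strand that ends in a create or get, or that ends a future, is attached. A sync leaves each of $p,t_1,t_2$ attached, retired, or no longer an exit. So $x$ must end in a spawn that has not yet been synced. Its function is still active, which gives $x\in D_0(v)$. Hence $u\in D_0(v)$, a contradiction.

For the running time, mark all creates and gets. By Lemmas 1 and 3, Rule 2 is used at most $K$ times. So $O(K)$ attached sets are added, each arriving with $O(1)$ arcs. The steps in the proof of Lemma 4 never change reachability among older attached sets. Each new set therefore adds just one row and one column to the closure, computed from those of its neighbours in $O(K)$ time. Everything else takes $O(1)$ union-find operations per event or query. ∎
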